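\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The Ryser--Woodall Conjecture Holds for Almost All Products of Two Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
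We prove the $\lambda$-design conjecture of Ryser and Woodall for $\lambda=\ell p$, where $\ell$ and $p$ are primes with $p\ge\ell^{C}$ and $C$ is an absolute constant. This covers almost all products of two primes. The proof combines a quadratic identity for pair counts, Bessel's inequality and the integrality at $p$ of an orthogonal projection.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}
Describing the families of sets that attain equality in the nonuniform Fisher inequality is an old problem in design theory. Let $\lambda$ be a positive integer. A \emph{$\lambda$-design} is a family of $v$ subsets $B_1,\ldots,B_v$ of a set of $v$ points such that
\[
 |B_i|>\lambda,\qquad |B_i\cap B_j|=\lambda\quad(i\ne j),
\]
and the sizes $|B_i|$ are not all equal. If the sizes are all equal, the family is a symmetric design. A $\lambda$-design has \emph{type~1} if it consists of one block $A$ of a symmetric design together with the symmetric differences $A\sd A'$, where $A'$ runs over the other blocks. Ryser \cite{Ryser} and Woodall \cite{Woodall} conjectured that every $\lambda$-design has type~1.

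The case $\lambda=1$ is the theorem of de Bruijn and Erd\H os \cite{dBE}. Work of Ryser, Bridges, Kramer, Seress and Weisz settled all $\lambda\le34$; see \cite[Chapter~14]{ISbook}. Singhi and Shrikhande \cite{SS} proved the conjecture when $\lambda$ is a prime, and Seress \cite{Seress2p} proved it when $\lambda$ is twice a prime. To our knowledge, these are the only infinite families of values of $\lambda$ for which it has been established. Other results restrict $v$ instead. For example, Ionin and Shrikhande \cite{IS} treat $v=p+1$, $2p+1$ and $3p+1$ with $p$ prime. This paper replaces the factor $2$ in Seress's theorem by an arbitrary prime, which may be as large as a fixed power of $p$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $\ell$ and $p$ are primes with $p\ge\ell^C$, then every $\lambda$-design with $\lambda=\ell p$ has type~1. Consequently, among the products of two primes $\lambda\le X$, the proportion for which the Ryser--Woodall conjecture fails is $O(1/\log\log X)$.
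\end{theorem}

We identify a subset of a finite set $\cP$ with its indicator vector in $\R^{\cP}$, and write $\one$ for the all-ones vector.

\begin{definition}\label{def:frame}
Let $|\cP|=v\ge2$ and $0<q<1/2$. A \emph{frame} of density $q$ is a family of $v+1$ subsets $A_0,\ldots,A_v$ of $\cP$, called blocks, such that
\begin{equation}\tag{F}\label{eq:F}
 (A_i-q\one)\cdot(A_j-q\one)+q(1-q)=n_i\delta_{ij}
 \qquad(0\le i,j\le v),
\end{equation}
where $n_0,\ldots,n_v$ are positive integers, not all equal. The frame is \emph{proper} if no block equals $\varnothing$ or $\cP$.
\end{definition}

The density of a frame is rational by Lemma~\ref{lem:basic}. Throughout the paper we write
\[
 q=\frac ys\ \text{ in lowest terms},\qquad x=s-y,\qquad w=x-y,\qquad \lambda=n_0.
\]

\begin{theorem}\label{thm:frame}
There is an absolute constant $C$ such that no proper frame has $n_0=\ell p$ with $\ell$ and $p$ odd primes and $p\ge\ell^C$.
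\end{theorem}
\begin{proof}
Otherwise there is a sequence of proper frames with $n_0=\ell p$, where $\ell$ and $p$ are odd primes and $\log\ell/\log p\to0$. We call such a sequence \emph{critical}. After passing to a subsequence, either $p\mid w$ for every term or $p\nmid w$ for every term. Propositions~\ref{prop:divisible} and~\ref{prop:coprime} exclude these two possibilities.
\end{proof}

\begin{remark}
We do not prove the full conjecture. In particular, Theorem~\ref{thm:main} says nothing about products of two primes of comparable size. We also do not compute $C$.
\end{remark}

Condition~\eqref{eq:F} says that a certain square matrix is orthogonal. Parseval's identity then gives a quadratic relation among the numbers of blocks through pairs of points. Since these numbers are integers, the relation bounds the number of blocks through a point by a constant multiple of $\lambda$. When $p\mid w$, this leads to an impossible equation in unit fractions.

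When $p\nmid w$, we project orthogonally onto the span of the frame vectors whose norm $n_i$ is divisible by $p$. The projection is integral at $p$, so many of its coefficients have small denominators. Bessel's inequality forces most of these coefficients to vanish. The remaining ones show that $s$ divides a positive integer smaller than $s$.

\medskip
\noindent\textbf{AI disclosure.} The arguments and the text of this paper were produced by an AI system.

\section{Proper Frames}\label{sec:frames}
The identities and congruences in \S\S~\ref{sec:basic}--\ref{sec:quadratic} are essentially known. They restate, in a form that treats the $v+1$ blocks alike, ideas going back to \cite{Ryser,Woodall,SS,Seress89}. We include their proofs.

\subsection{Orthogonality Relations}\label{sec:basic}
Fix a frame and put
\begin{gather*}
 u=1-2q=\frac ws,\qquad r=1+q(v-1),\qquad \alpha=qr,\qquad R=(1-q)r,\\
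 \Omega=\frac1{q(1-q)},\qquad k_i=|A_i|,\qquad t_i=k_i-r.
\end{gather*}
We regard $n$ and $t$ as functions of $i\in\{0,\ldots,v\}$. For a point $a$, let $\chi_a(i)$ be $1$ if $a\in A_i$ and $0$ otherwise, and let $X_a=\chi_a-q$. We use the inner product
\[
 \ip fg=\sum_{i=0}^v\frac{f(i)g(i)}{n_i}.
\]

\begin{lemma}\label{lem:basic}
The constant function $\Omega^{-1/2}$ and the functions $X_a$, $a\in\cP$, form an orthonormal basis. Moreover,
\begin{gather}
 |A_i\cap A_j|=n_i\delta_{ij}+q(k_i+k_j-r),\qquad n_i=\alpha+uk_i=R+ut_i,\label{eq:meet}\\
 \ip t{X_a}=1,\qquad \ip t{\chi_a}=0,\qquad \ip tt=r/q.\label{eq:t}
\end{gather}
Every point lies in exactly $r$ blocks. In particular, $r$ is an integer with $2\le r\le v$, and $q$ is rational.
\end{lemma}
\begin{proof}
By \eqref{eq:F}, the square matrix with rows $n_i^{-1/2}(\Omega^{-1/2},A_i-q\one)$ is orthogonal. Its columns are therefore orthonormal, which is the first assertion. Expanding \eqref{eq:F} gives \eqref{eq:meet}. We have $t=\sum_aX_a-(1-q)$, which gives \eqref{eq:t}. Finally, the number of blocks through $a$ is $\ip n{\chi_a}=R\ip1{\chi_a}=Rq\Omega=r$.
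\end{proof}

For distinct points $a$ and $b$, the lemma gives
\begin{equation}\label{eq:moments}
 \ip11=\frac{s^2}{xy},\qquad \ip1{\chi_a}=\frac sx\le2,\qquad \ip{\chi_a}{\chi_b}=\frac yx.
\end{equation}
We also have
\begin{equation}\label{eq:bounds}
 v+1\le\frac rq\le2(v-1),\qquad \max(\alpha,uk_i)\le n_i<v,\qquad \min_it_i^2\le r.
\end{equation}
Here $n_i<v$ follows from $n_i+n_j=|A_i\sd A_j|$ for $i\ne j$, and the last inequality follows from $\ip tt/\ip11=R$.

\begin{lemma}\label{lem:far}
Let $\theta>0$. The sum of the sizes $k_i$ of the blocks with $|n_i-R|\ge\theta n_i$ is at most $2(v-1)/\theta^2$.
\end{lemma}
\begin{proof}
Such a block has $\theta n_i\le u|t_i|$, so $k_i\le n_i/u\le t_i^2/(\theta^2n_i)$. Sum over $i$ and use \eqref{eq:t} and \eqref{eq:bounds}.
\end{proof}

Put $d=\gcd(\lambda,w)$. Both $x$ and $y$ are coprime to $sw$, and $\gcd(s,w)\le2$.

\begin{lemma}\label{lem:cong}
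For all $i$ and $j$,
\[
 v\equiv1,\quad t_i\equiv t_j,\quad r+2t_i\equiv0\pmod s.
\]
The integer $d$ divides $r$, $v+1$ and every $n_i$.
\end{lemma}
\begin{proof}
The number $q(v-1)=r-1$ is an integer, and \eqref{eq:meet} shows that $s\mid k_i+k_j-r$ for all $i$ and $j$, including $i=j$. This proves the congruences. Hence $w$ divides $n_i-\lambda=u(t_i-t_0)$, and $d\mid n_i$. The remaining assertions follow from $sn_i=yr+wk_i$ and $y(v+1)=sr-w$.
\end{proof}

\subsection{The Quadratic Identity}\label{sec:quadratic}
For distinct points $a$ and $b$, let $r_{ab}$ be the number of blocks containing both. Set
\[
 f_{ab}=r_{ab}-\alpha,\qquad F_a=\sum_{i:\,a\in A_i}\frac{t_i^2}{n_i}.
\]

\begin{lemma}\label{lem:quadratic}
For every point $a$,
\begin{equation}\label{eq:expansion}
 ut\chi_a=\sum_{b\ne a}f_{ab}X_b,
\end{equation}
and
\begin{equation}\tag{Q}\label{eq:Q}
 \sum_{b\ne a}f_{ab}=uF_a,\qquad \sum_{b\ne a}f_{ab}(f_{ab}-u)=0.
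\end{equation}
Furthermore,
\begin{align}
 \sum_{b\in A_i}f_{ab}&=q\sum_{b\ne a}f_{ab}&&\text{if }a\notin A_i,\label{eq:out}\\
 \sum_{b\in A_i\setminus\{a\}}(u-f_{ab})&=q\sum_{b\ne a}(u-f_{ab})&&\text{if }a\in A_i.\label{eq:in}
\end{align}
\end{lemma}
\begin{proof}
The inner products of $n\chi_a$ with $1$, $X_a$ and $X_b$, for $b\ne a$, are $r$, $R$ and $f_{ab}$. Since $r/\Omega=qR$, we obtain $n\chi_a=R\chi_a+\sum_{b\ne a}f_{ab}X_b$, which is \eqref{eq:expansion}. Pairing \eqref{eq:expansion} with $t$ and with itself gives $uF_a=\sum f_{ab}$ and $u^2F_a=\sum f_{ab}^2$. This proves \eqref{eq:Q}. For the last two formulas, evaluate \eqref{eq:expansion} at $i$ and use $\sum_{b\ne a}X_b=t+1-\chi_a$.
\end{proof}

\begin{lemma}\label{lem:proper}
Suppose that the frame is proper. There are an integer $e$ with $0<e<d$ and a symmetric integer matrix $(E_{ab})$ with zero diagonal such that
\begin{equation}\label{eq:E}
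 \frac du\,f_{ab}=e+sE_{ab}\qquad(a\ne b).
\end{equation}
The number $\varepsilon=ue/d$ satisfies $\alpha+\varepsilon\in\Z$, so that every $f_{ab}$ lies in $\varepsilon+\Z$. No $t_i$ equals $0$ or $-1$.
\end{lemma}
\begin{proof}
Suppose that no $f_{ab}$ lies in the open interval $(0,u)$. Then \eqref{eq:Q} forces $f_{ab}\in\{0,u\}$ for all pairs. These numbers differ by integers and $0<u<1$, so they are all equal. By \eqref{eq:expansion}, either $t\chi_a=0$ for all $a$, or $(t+1)(1-\chi_a)=0$ for all $a$. The frame is proper, so $t$ is constant in both cases. This is impossible because $n$ is not constant. Let $\varepsilon$ be a value of $f_{ab}$ in $(0,u)$.

Put $w'=w/d$, and let $\pi^m$, with $m\ge1$, be the exact power of a prime $\pi$ dividing $w'$. Then $w/\lambda$ has $\pi$-adic valuation $m$. Since $w\mid n_i-\lambda$, we get $\lambda/n_i\equiv1\pmod{\pi^m}$ for all $i$. Multiplying \eqref{eq:moments} by $\lambda$ gives
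\[
 r_{ab}\equiv\lambda y/x,\qquad r\equiv\lambda s/x\pmod{\pi^m}.
\]
Thus all the $r_{ab}$ are congruent modulo $w'$, and $df_{ab}/u=(sr_{ab}-yr)/w'$ is an integer. This proves \eqref{eq:E} with $e=d\varepsilon/u$.

Finally, neither $\alpha$ nor $\alpha+u=1+q(r-2)$ is an integer. Hence $r\not\equiv0,2\pmod s$, and Lemma~\ref{lem:cong} excludes $t_i=0$ and $t_i=-1$.
\end{proof}

\subsection{Small Densities}\label{sec:small}
We next show that $\alpha$ lies within $O(q)$ of an integer. The idea is to count blocks through two points after discarding the large blocks. The count is still an integer, and it has small variance.

\begin{lemma}\label{lem:near}
In a proper frame, $\min(\varepsilon,1-\varepsilon)\le128q$. In particular, $q\ge1/(256d)$.
\end{lemma}
\begin{proof}
Call a block large if $n_i>2R$. Put $\phi_i=-R$ for a large block and $\phi_i=n_i-R=ut_i$ otherwise. Then
\begin{equation}\label{eq:trunc}
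 k_i\phi_i^2\le2Rt_i^2,\qquad k_i|\phi_it_i|\le2Rt_i^2.
\end{equation}
Indeed, a large block has $k_i\le2t_i$ and $R\le t_i$, and any other block has $uk_i\le2R$.

Let $L_a$ be the number of large blocks through $a$, and put $\gamma_{ab}=\ip{\phi\chi_a}{X_b}$. We have $\ip\phi{\chi_a}=-L_a$. The number of blocks through distinct points $a$ and $b$ that are not large is therefore
\[
 \ip{(\phi+R)\chi_a}{\chi_b}=\alpha+\gamma_{ab}-qL_a.
\]
Bessel's inequality gives $\sum_{b}\gamma_{ab}^2\le\ip{\phi^2}{\chi_a}$, and $\sum_{b\ne a}\gamma_{ab}=\ip{\phi t}{\chi_a}$. We sum over $a$ and apply \eqref{eq:trunc}, using $2R\ip tt\le8q(v-1)^2$. Together with Lemma~\ref{lem:far}, this yields
\begin{equation}\label{eq:averages}
 \sum_{a\ne b}\gamma_{ab}^2\le8q(v-1)^2,\qquad
 \Bigl|\sum_{a\ne b}\gamma_{ab}\Bigr|\le8q(v-1)^2,\qquad
 \sum_aL_a\le8(v-1).
\end{equation}

Let $\delta=\min(\varepsilon,1-\varepsilon)$, and choose a sign $\sigma$ with $\alpha+\sigma\delta\in\Z$. Then $\sigma(\gamma_{ab}-qL_a)\in\delta+\Z$. We claim that
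\[
 \delta\le\sigma\gamma_{ab}+12\gamma_{ab}^2+3qL_a.
\]
This is clear if $\sigma(\gamma_{ab}-qL_a)\ge\delta$. Otherwise $|\gamma_{ab}|+qL_a\ge1/2$. Then either $|\gamma_{ab}|\ge1/4$, or $|\gamma_{ab}|<1/4<qL_a$, and in both cases the right side is at least $1/2$. Averaging over the $v(v-1)$ ordered pairs and using \eqref{eq:averages} gives $\delta\le(8+96+24)q$.

The last assertion is trivial for $q\ge1/4$. For $q<1/4$ it follows from $\delta\ge u/d>1/(2d)$.
\end{proof}

From here to the end of Section~\ref{sec:coprime} we work with a critical sequence, so $p\to\infty$. We pass to subsequences freely and discard finitely many terms without comment. Constants in $O(\cdot)$ may depend on the sequence, but not on the term. For nonnegative quantities we write
\[
 P\preceq Q\qquad\text{if}\qquad P\le p^{o(1)}Q.
\]
Thus $\ell\preceq1$. We may assume that either $q\to0$ or $q$ is bounded away from zero.

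\begin{proposition}\label{prop:small}
Along a critical sequence, $r=O(\lambda)$. If $q\to0$, then also $\varepsilon\le128q$ and $\max_aF_a\le(\frac12+o(1))v$.
\end{proposition}
\begin{proof}
Since $qr\le\lambda$, we may assume $q\to0$. We first note that $r\to\infty$. If $p\mid w$, then $p\mid r$. If $p\nmid w$, then $d\le\ell$, and Lemma~\ref{lem:near} gives $r\ge qv\ge q\lambda\ge p/256$. It follows that $r/q=(1+o(1))v$.

For $0<\xi<u$ and $f\in\xi+\Z$ we have
\begin{equation}\label{eq:two}
 f(f-u)\ge-\xi(u-\xi),\qquad f(f-u)\ge\xi(1-\xi)-2(1-\xi-q)f.
\end{equation}
The first inequality holds because $\xi$ is the only element of $\xi+\Z$ in $(0,u)$. The second is equivalent to $(f-\xi)(f-\xi+1)\ge0$. Apply the second one to $(f,\xi)=(f_{ab},\varepsilon)$ and to $(f,\xi)=(u-f_{ab},u-\varepsilon)$, and sum using \eqref{eq:Q}. With $\eta=1-\varepsilon>2q$, we obtain
\begin{equation}\label{eq:means}
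 \sum_{b\ne a}f_{ab}\ge\frac{\varepsilon\eta(v-1)}{2(\eta-q)},\qquad
 \sum_{b\ne a}(u-f_{ab})\ge\frac{(u-\varepsilon)(v-1)}2.
\end{equation}
In particular, both sums lie between $0$ and $u(v-1)$.

Suppose that $\eta\le128q$ along a subsequence. Then $\varepsilon\to1$, and the first inequality in \eqref{eq:means} gives $F_a\ge(\frac{64}{127}-o(1))v$ for all $a$. Let $A_i$ be a block of largest size. Since $\sum_aF_a\le k_i\ip tt$, we get $k_i\ge(\frac{64}{127}-o(1))v$. Now choose $a\notin A_i$. In \eqref{eq:Q}, use the second inequality of \eqref{eq:two} for $b\in A_i$ and the first for the other points. By \eqref{eq:out} and $u-\varepsilon<\eta$,
\[
 0\ge\varepsilon\eta k_i-2\eta qv-\varepsilon\eta(v-k_i).
\]
Thus $k_i\le(\frac12+o(1))v$, a contradiction. Lemma~\ref{lem:near} now gives $\varepsilon\le128q$.

The second sum in \eqref{eq:means} is therefore at least $(\frac12-o(1))v$, which proves the bound on $F_a$. Choose $a\in A_0$ and put $Y=\sum_{b\in A_0\setminus\{a\}}(u-f_{ab})$. By \eqref{eq:in}, we have $(\frac12-o(1))r\le Y\le r$. In \eqref{eq:Q}, apply the Cauchy--Schwarz inequality on $A_0\setminus\{a\}$ and the first inequality of \eqref{eq:two} elsewhere:
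\[
 0\ge\frac{Y^2}{k_0}-uY-\varepsilon v\ge\frac{Y^2}{k_0}-129r.
\]
Hence $r=O(k_0)$. Since $uk_0\le\lambda$ and $u\to1$, we conclude that $r=O(\lambda)$.
\end{proof}

\section{The Divisible Case}\label{sec:divisible}

\begin{proposition}\label{prop:divisible}
There is no critical sequence with $p\mid w$ for every term.
\end{proposition}
\begin{proof}
Suppose that there is one. By Lemma~\ref{lem:cong}, the prime $p$ divides $r$, $v+1$ and every $n_i$. Also $s>p$ and $p\nmid s$. Choose $j$ with $t_j^2\le r$. The integer $r+(v+1)t_j$ is divisible by $p$, and it is divisible by $s$ by Lemma~\ref{lem:cong}. It is nonzero because $0<r<v+1$. Hence
\[
 p^2<ps\le(v+1)(1+\sqrt r)\le r(1+\sqrt r)/q.
\]
Proposition~\ref{prop:small} gives $r\preceq p$, so $q\preceq p^{-1/2}$. Thus $n_j-r=ut_j-qr$ is a multiple of $p$ of size $o(p)$, and therefore
\[
 n_j=r,\qquad t_j=yr/w,\qquad r+2t_j=sr/w.
\]
By Lemma~\ref{lem:cong}, the number $h=r/w$ is a positive integer. We have $h\preceq1$ and $t_j=hy$. All the $n_i$ are congruent modulo $w$, so $n_i=wh_i$ with positive integers $h_i$.

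If $h_i\ne h$, then $|n_i-r|\ge\max(w,n_i/(2h))$. Since $r-R=qhw=o(w)$, this implies $|n_i-R|\ge n_i/(4h)$. By Lemma~\ref{lem:far}, some point $a$ lies in at most $32h^2$ blocks with $h_i\ne h$. Let $I$ be the set of their indices. Multiply $\ip1{\chi_a}=s/x$ by $r$ and subtract the number $r$ of blocks through $a$. This gives
\begin{equation}\label{eq:unit}
 \sum_{i\in I}\Bigl(\frac h{h_i}-1\Bigr)=\frac{ry}x=hy-\frac{hy^2}x.
\end{equation}
The left side is at most $32h^3$ and $y/x\to0$, so $hy\preceq1$. Now
\[
 \alpha=q(hs-2hy)=hy-2hyq,\qquad 0<2hyq<1.
\]
It follows that $\varepsilon=2hyq$, and Proposition~\ref{prop:small} gives $hy\le64$.

We may therefore assume that $h$, $y$ and $|I|$ are constant. After ordering $I$, we may also assume that each $h_i$, $i\in I$, either is constant or tends to infinity. Then the left side of \eqref{eq:unit} is never smaller than its limit. Since $x\to\infty$, the right side is always smaller than its limit $hy$. This is a contradiction.
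\end{proof}

\section{The Coprime Case}\label{sec:coprime}
In this section we fix a critical sequence with $p\nmid w$. Lemma~\ref{lem:proper} gives $d\ge2$, so $d=\ell$. By Lemma~\ref{lem:near}, Proposition~\ref{prop:small} and \eqref{eq:bounds},
\begin{equation}\label{eq:sizes}
 \ell\mid w,\qquad 1/q\preceq1,\qquad \Omega\preceq1,\qquad p<v\preceq p.
\end{equation}

\subsection{Large Denominators}\label{sec:denominator}
Since $s\le v$, we may assume that $\log s/\log p$ converges.

\begin{lemma}\label{lem:denominator}
The limit of $\log s/\log p$ is less than $1/2$.
\end{lemma}
\begin{proof}
Suppose not, so that $v\preceq s^2$. By \eqref{eq:Q} and \eqref{eq:E}, for every point $a$,
\[
 \sum_{b\ne a}(2sE_{ab}+2e-d)^2=d^2(v-1).
\]
Since $|2e-d|<d<s$, this gives
\[
 1\le\sum_bE_{ab}^2\le d^2v/s^2\preceq1.
\]
In particular, $s=p^{1/2+o(1)}$. The entries are integers, so $\sum_b|E_{ab}|\preceq1$ as well. Put $\zeta_a=\sum_bE_{ab}$. Multiplying \eqref{eq:expansion} by $d/u$ yields
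\begin{equation}\label{eq:eigen}
 s\sum_{b\in A_i}E_{ab}=(dt_i+e)\chi_a(i)+y\zeta_a-e(t_i+1).
\end{equation}
Take a block not containing $a$ and reduce modulo $s$. By Lemma~\ref{lem:cong}, the class of $\zeta_a$ modulo $s$ does not depend on $a$. As $|\zeta_a|\preceq1$, the $\zeta_a$ have a common value $\zeta$.

Set
\[
 \theta_i=\frac{dt_i+e}s,\qquad \beta_i=\frac{y\zeta-e(t_i+1)}s.
\]
Each block contains a point and misses a point, so \eqref{eq:eigen} shows that these are integers with $|\theta_i|,|\beta_i|\preceq1$. Summing \eqref{eq:eigen} over $a$ gives
\[
 (\zeta-\theta_i)k_i=\beta_iv.
\]
If $\theta_i\ne\zeta$, then $k_i/v$ is a fraction with denominator $\preceq1$. On the other hand, $|t_i|\preceq s$ for all $i$, so any two of the ratios $k_i/v$ differ by $\preceq p^{-1/2}$. Hence all blocks with $\theta_i\ne\zeta$ have the same size. The blocks with $\theta_i=\zeta$ also have the same size, by the definition of $\theta_i$.

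Since the sizes are not all equal, there are $i$ and $j$ with $\theta_i\ne\zeta=\theta_j$. Then $\beta_j=0$, and
\[
 \frac{k_i}v=\frac{\beta_i-\beta_j}{\theta_j-\theta_i}=\frac ed.
\]
Thus $d\mid ev$. This contradicts $d\mid v+1$ and $0<e<d$.
\end{proof}

In particular, $p$ divides none of $s$, $x$ and $y$.

\subsection{The Projection at \texorpdfstring{$p$}{p}}\label{sec:projection}

\begin{definition}\label{def:projection}
Let $S=\{i:p\mid n_i\}$, and let $1_S$ be its indicator function. For a function $f$ put
\[
 M(f)=\ip{1_S}f=\sum_{i\in S}\frac{f(i)}{n_i},\qquad\text{and set}\qquad c_a=M(X_a).
\]
Let $N=\nu\lambda$ be a positive multiple of $\lambda$ nearest to $R$, and let $J=\{i\in S:n_i\ne N\}$.
\end{definition}

The set $S$ contains $0$. Multiplication by $1_S$ is an orthogonal projection, and Bessel's inequality gives, for every point $b$,
\begin{equation}\label{eq:bessel}
 \sum_ac_a^2\le M(1)\le\Omega,\qquad \sum_aM(\chi_bX_a)^2\le M(\chi_b)\le2.
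\end{equation}
The three sums in \eqref{eq:moments} are $p$-integral, and so are their terms with $i\notin S$. Therefore
\begin{equation}\label{eq:pintegral}
 M(1)\ \text{ and }\ M(\chi_a\chi_b)\ \text{ are $p$-integral for all points $a$ and $b$,}
\end{equation}
including $a=b$.

For $i\in S$ we have $n_i=\nu_i\lambda$ with a positive integer $\nu_i\preceq1$, because $\ell\mid n_i$. Proposition~\ref{prop:small} gives $R=O(\lambda)$ and $\nu=O(1)$. For $i\in J$ we have $|n_i-R|\ge\lambda/2$, and hence $|n_i-R|\ge\theta n_i$ for a constant $\theta>0$. Each such $i$ contributes at least $\theta^2\lambda$ to $\ip tt$. Using also Lemma~\ref{lem:far}, we obtain
\begin{equation}\label{eq:J}
 |J|=O(1/q),\qquad \sum_{i\in J}k_i=O(v).
\end{equation}

Thus there is a constant $T$ such that at least half of the points lie in at most $T$ of the blocks indexed by $J$. The number of subsets of $J$ of size at most $T$ is $\preceq1$. By \eqref{eq:bessel}, at most $\Omega p^{2/3}$ points $b$ have $|c_b|>p^{-1/3}$. We can therefore fix a set $U\subset J$ with $|U|\le T$, and a set $\cC$ of $p^{1+o(1)}$ points, such that
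\begin{equation}\label{eq:C}
 \{i\in J:b\in A_i\}=U,\qquad |c_b|\le p^{-1/3}\qquad(b\in\cC).
\end{equation}
Put $D=\ell\nu\prod_{i\in U}\nu_i$, so that $D\preceq1$. For $b\in\cC$, every term of $M(\chi_a\chi_b)$ has denominator dividing $pD$. By \eqref{eq:pintegral},
\begin{equation}\label{eq:D}
 M(\chi_a\chi_b)\in\tfrac1D\Z\qquad(a\in\cP,\ b\in\cC).
\end{equation}

\begin{lemma}\label{lem:weight}
We have $1\preceq M(1)$.
\end{lemma}
\begin{proof}
If $M(\chi_b)\ne0$ for some $b\in\cC$, then $qM(1)=M(\chi_b)-c_b\ge1/D-p^{-1/3}$, as required. Suppose instead that $M(\chi_b)=0$ on $\cC$. Then $c_b=-qM(1)$ there, and \eqref{eq:bessel} gives $|\cC|q^2M(1)\le1$. Consequently $|S|\le vM(1)\preceq1$.

The restrictions to $S$ of the functions $1$ and $\chi_a$ span $\R^S$. Choose $|S|$ of them as the columns of an invertible matrix $G$ with entries $0$ and $1$. By \eqref{eq:pintegral}, the matrix $G^{\mathsf T}\operatorname{diag}(1/n_i)_{i\in S}\,G$ is $p$-integral. Taking determinants gives $p^{|S|}\mid(\det G)^2$. Hadamard's inequality gives $(\det G)^2\le|S|^{|S|}$. Hence $p\le|S|$, a contradiction.
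\end{proof}

\begin{lemma}\label{lem:sparse}
We have $s\le2D$. For $b\in\cC$, all the numbers $M(\chi_bX_a)$ lie in $\frac1D\Z$. At most $2D^2$ of them are nonzero, and $\sum_a|M(\chi_bX_a)|\le2D$.
\end{lemma}
\begin{proof}
Fix $b\in\cC$. By \eqref{eq:D},
\[
 M(\chi_bX_a)=M(\chi_a\chi_b)-qM(\chi_b)\in\tfrac1{sD}\Z.
\]
By \eqref{eq:bessel}, this is nonzero for at most $2s^2D^2$ points $a$. Lemma~\ref{lem:denominator} gives $2s^2D^2<v$, so it vanishes for some $a$. Hence $qM(\chi_b)\in\frac1D\Z$. Lemma~\ref{lem:weight} and \eqref{eq:C} show that $M(\chi_b)\ne0$. Thus $s$ divides the positive integer $DM(\chi_b)\le2D$. It also follows that every $M(\chi_bX_a)$ lies in $\frac1D\Z$, and \eqref{eq:bessel} gives the last two assertions.
\end{proof}

We need a lower bound for the weight of the complement of $S$ as well.

\begin{lemma}\label{lem:coweight}
We have $1\preceq\Omega-M(1)$.
\end{lemma}
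\begin{proof}
First suppose that $q\to0$, and fix $b\in\cC$. The number
\[
 \frac sx-M(\chi_b)=q(\Omega-M(1))-c_b
\]
is nonnegative and lies in $\frac1{xD}\Z$, where $xD\preceq1$. It suffices to show that it is nonzero. If it vanishes, then every block through $b$ has its index in $S$. From $uk_i\le n_i\le(n_i-R)^2/n_i+2R$ and Proposition~\ref{prop:small} we obtain
\[
 \sum_{i\in U}k_i\le F_b+2TR/u\le(\tfrac12+o(1))v.
\]
So some point $a\ne b$ lies in no block indexed by $U$. Every block through $a$ and $b$ then has $n_i=N$, and \eqref{eq:moments} gives $x\mid N=\nu\ell p$. As $x$ is coprime to $\ell p$, we get $x\le\nu=O(1)$. This contradicts $q\to0$.

Now suppose that $q$ is bounded away from zero. Then $|J|=O(1)$ by \eqref{eq:J}, and \eqref{eq:pintegral} shows that $M(1)$ has denominator $\preceq1$. The same holds for $\Omega=s^2/(xy)$ by Lemma~\ref{lem:sparse}. It therefore suffices to show that $p$ does not divide every $n_i$.

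Suppose that it does, and choose $j$ with $t_j^2\le r$. Since $sn_i=xr+wt_i$, all the $t_i$ are congruent to $t_j$ modulo $p$, and $xr\equiv-wt_j\pmod p$. Counting incidences gives $\sum_it_i=-r$, so $(v+1)t_j+r\equiv0\pmod p$. Multiply this by $xy$ and use $y(v+1)=sr-w$. The result is
\[
 sw\,t_j(t_j+1)\equiv0\pmod p.
\]
Since $|t_j|\preceq p^{1/2}$, we get $t_j\in\{0,-1\}$, contrary to Lemma~\ref{lem:proper}.
\end{proof}

\subsection{The Divisibility Obstruction}\label{sec:obstruction}

\begin{proposition}\label{prop:divides}
The denominator $s$ divides $N$.
\end{proposition}
\begin{proof}
Divide the points into at most $2^T$ classes according to which of the blocks indexed by $U$ contain them. Call a class small if it has at most $2D^2$ points. Let $\cE$ consist of the points in small classes and the points $a$ with $|c_a|\ge p^{-1/10}$. By \eqref{eq:bessel}, we have $|\cE|\preceq p^{1/5}$.

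For each $a$, at most $2p^{2/3}$ points $b$ have $|M(\chi_aX_b)|>p^{-1/3}$. Since $2p^{2/3}|\cE|<|\cC|$, we can fix $b\in\cC$ with $|M(\chi_aX_b)|\le p^{-1/3}$ for all $a\in\cE$. For every point $a$ put
\[
 g_a=M(\chi_bX_a)=M(\chi_aX_b)+q(c_a-c_b).
\]
Then
\begin{equation}\label{eq:close}
 \sum_{a\in\cE}|g_a-qc_a|\le2|\cE|p^{-1/3}\le p^{-1/10}.
\end{equation}

We first express $q$ as a signed sum of the $g_a$. Put $W=M(1)/\Omega$, so that
\begin{equation}\label{eq:indicator}
 1_S=W+\sum_ac_aX_a.
\end{equation}
Pairing this with $1_S$ and with $1_S\chi_b$ gives $\sum_ac_a^2=(1-W)M(1)$ and $\sum_ac_ag_a=(1-W)M(\chi_b)$. Since $M(\chi_b)=qM(1)+c_b$, it follows that
\[
 q\sum_{a\notin\cE}c_a^2=\sum_{a\notin\cE}c_ag_a+\sum_{a\in\cE}c_a(g_a-qc_a)-(1-W)c_b.
\]
The three terms on the right have absolute values at most $2Dp^{-1/10}$, $\Omega^{1/2}p^{-1/10}$ and $p^{-1/3}$, by Lemma~\ref{lem:sparse}, \eqref{eq:close} and \eqref{eq:C}. Hence the function $\psi=\sum_{a\notin\cE}c_aX_a$ satisfies $\ip\psi\psi\preceq p^{-1/10}$.

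By Lemmas~\ref{lem:weight} and~\ref{lem:coweight}, there are $i\in S$ and $j\notin S$ with $|\psi(i)|,|\psi(j)|\preceq p^{-1/20}$. Put $z_a=\chi_a(i)-\chi_a(j)\in\{0,\pm1\}$. Evaluating \eqref{eq:indicator} at $i$ and $j$ gives
\[
 1=\sum_{a\in\cE}z_ac_a+\psi(i)-\psi(j).
\]
Together with \eqref{eq:close}, this shows that $|q-\sum_{a\in\cE}z_ag_a|\preceq p^{-1/20}$. This difference lies in $\frac1{sD}\Z$, and $sD\preceq1$ by Lemma~\ref{lem:sparse}. Therefore
\begin{equation}\label{eq:exact}
 q=\sum_{a\in\cE}z_ag_a.
\end{equation}

It remains to evaluate \eqref{eq:exact} modulo the group $\Gamma=\frac1{xN}\Z$. Set
\[
 \kappa=qM(\chi_b),\qquad \omega_a=\sum_{m\in U}\frac{\chi_a(m)}{n_m}.
\]
The number $\omega_a$ depends only on the class of $a$. Every block $A_m$ through $b$ with $m\in S\setminus U$ has $n_m=N$, so
\begin{equation}\label{eq:omega}
 g_a+\kappa=M(\chi_a\chi_b)\equiv\omega_a\pmod{\tfrac1N\Z}\qquad(a\in\cP).
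\end{equation}
By Lemma~\ref{lem:sparse}, each class that is not small contains a point with $g_a=0$. On such a class we therefore have $\omega_a\equiv\kappa$ modulo $\frac1N\Z$. This applies to the class of $b$, which contains $\cC$. Taking $a=b$ in \eqref{eq:omega} now gives $\kappa/q\equiv\kappa$, that is, $\kappa x/y\in\frac1N\Z$. Hence $\kappa\in\Gamma$. It follows that
\[
 \omega_b\in\Gamma,\qquad \omega_a\in\Gamma\quad(a\notin\cE),\qquad g_a\equiv\omega_a\pmod\Gamma\quad(a\in\cP).
\]
Using \eqref{eq:exact}, and then \eqref{eq:meet} with $j\notin U$, we obtain
\[
 q\equiv\sum_{a\in\cP}z_a\omega_a
 =\sum_{m\in U}\frac{|A_i\cap A_m|-|A_j\cap A_m|}{n_m}
 =\sum_{m\in U}\delta_{im}+q(k_i-k_j)\,\omega_b\pmod\Gamma.
\]
The number $q(k_i-k_j)$ is an integer by Lemma~\ref{lem:cong}. Thus $y/s\in\Gamma$, so $s\mid xyN$. Since $s$ is coprime to $xy$, it divides $N$.
\end{proof}

\begin{proposition}\label{prop:coprime}
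There is no critical sequence with $p\nmid w$ for every term.
\end{proposition}
\begin{proof}
For such a sequence, Proposition~\ref{prop:divides} gives $s\mid\nu\ell p$. We have $p\nmid s$, and $\ell\nmid s$ because $\ell$ is odd and divides $w$. Hence $s\mid\nu$. On the other hand, $R=x\alpha/y\le x\lambda$ by \eqref{eq:bounds}. The definition of $N$ then gives $1\le\nu\le x<s$, a contradiction.
\end{proof}

\begin{remark}
The primality of $\ell$ is what turns $d\ge2$ into $d=\ell$. It ensures that every $n_i$ divisible by $p$ is a multiple of $\lambda$. For $\lambda=mp$ with $m$ composite, $d$ may be a proper divisor of $m$, and the last step no longer gives a contradiction.
\end{remark}

\section{Proof of the Main Theorem}\label{sec:conclusion}
The following lemma is a geometric form of the theorem of Ryser \cite{Ryser} and Woodall \cite{Woodall} that a $\lambda$-design has two replication numbers.

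\begin{lemma}\label{lem:design}
Every $\lambda$-design that does not have type~1 gives a proper frame with $n_0=\lambda$.
\end{lemma}
\begin{proof}
Put $B_0=\varnothing$, $n_0=\lambda$, and $n_i=|B_i|-\lambda$ for $1\le i\le v$. For $i\ne j$, the squared distance between the vectors $B_i$ and $B_j$ is $n_i+n_j$. Thus the points $B_i$ are isometric to the points $\sqrt{n_i}\,\mathbf e_i$, where $\mathbf e_0,\ldots,\mathbf e_v$ is an orthonormal basis. Let $\Omega=\sum_i1/n_i$ and $H=\Omega^{-1}\sum_iB_i/n_i$. Computing in the second configuration gives
\[
 (B_i-H)\cdot(B_j-H)+1/\Omega=n_i\delta_{ij}.
\]
The matrix with rows $n_i^{-1/2}(\Omega^{-1/2},B_i-H)$ is therefore orthogonal. Its column indexed by a point $a$ has squared norm $\Omega H_a(1-H_a)=1$. Hence every $H_a$ equals $q$ or $1-q$, where $0<q\le1/2$ and $q(1-q)=1/\Omega$.

Let $A_0=\{a:H_a\ne q\}$ and $A_i=B_i\sd A_0$. These sets satisfy \eqref{eq:F}. If $q=1/2$, then every $n_i$ equals $(v+1)/4$, contrary to the definition of a $\lambda$-design. So we have a frame.

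Suppose that some $A_j$ equals $\varnothing$ or $\cP$. By \eqref{eq:meet}, the other $v$ blocks have a common size and a common intersection size, so they form a symmetric design. Replacing all the blocks by their complements if necessary, we may assume $A_j=\varnothing$. This preserves the relations $B_i=A_i\sd A_0$. The sizes of $B_1,\ldots,B_v$ are not all equal, so $j\ne0$. Thus $B_j=A_0$ is a block of the symmetric design, and the other $B_i$, $i\ge1$, are its symmetric differences with the remaining blocks. The $\lambda$-design then has type~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Seress \cite{Seress2p} proved that every $\lambda$-design with $\lambda=2p$ and $p$ prime has type~1. This covers $\ell=2$. For odd $\ell$, the first assertion follows from Lemma~\ref{lem:design} and Theorem~\ref{thm:frame}, where we take $C\ge1$.

For the second assertion, we count the products $\ell p\le X$ of primes with $\ell\le p<\ell^C$. Apart from at most $\sqrt X$ products, they satisfy $X^{1/(2C+2)}<\ell\le\sqrt X$. By the estimates of Chebyshev and Mertens, their number is
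\[
 O\Biggl(\sqrt X+\frac X{\log X}\sum_{X^{1/(2C+2)}<\ell\le\sqrt X}\frac1\ell\Biggr)=O\Bigl(\frac X{\log X}\Bigr).
\]
By Landau's theorem \cite[Theorem~437]{HW}, the number of all products of two primes up to $X$ is asymptotic to $X\log\log X/\log X$. The ratio of these two counts is $O(1/\log\log X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dBE}
N.~G. de~Bruijn and P.~Erd\H os, \emph{On a combinatorial problem}, Indag. Math. \textbf{10} (1948), 421--423.

\bibitem{HW}
G.~H. Hardy and E.~M. Wright, \emph{An introduction to the theory of numbers}, sixth ed., Oxford University Press, 2008.

\bibitem{IS}
Y.~J. Ionin and M.~S. Shrikhande, \emph{On the $\lambda$-design conjecture}, J. Combin. Theory Ser. A \textbf{74} (1996), 100--114.

\bibitem{ISbook}
Y.~J. Ionin and M.~S. Shrikhande, \emph{Combinatorics of symmetric designs}, New Mathematical Monographs, vol.~5, Cambridge University Press, 2006.

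\bibitem{Ryser}
H.~J. Ryser, \emph{An extension of a theorem of de Bruijn and Erd\H os on combinatorial designs}, J. Algebra \textbf{10} (1968), 246--261.

\bibitem{Seress89}
\'A.~Seress, \emph{Some characterizations of type-1 $\lambda$-designs}, J. Combin. Theory Ser. A \textbf{52} (1989), 288--300.

\bibitem{Seress2p}
\'A.~Seress, \emph{All lambda-designs with $\lambda=2p$ are type-1}, Des. Codes Cryptogr. \textbf{22} (2001), 5--17.

\bibitem{SS}
N.~M. Singhi and S.~S. Shrikhande, \emph{On the $\lambda$-design conjecture}, Utilitas Math. \textbf{9} (1976), 301--318.

\bibitem{Woodall}
D.~R. Woodall, \emph{Square $\lambda$-linked designs}, Proc. London Math. Soc. (3) \textbf{20} (1970), 669--687.

\end{thebibliography}
\end{document}
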